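\documentclass[oneside]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Co}{\mathrm{Co}_\infty}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
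\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\title[Symplectic birational actions in $OG10$ type]{Finite symplectic birational actions on IHS manifolds of $OG10$ type and the ternary Golay code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquand and Muller showed that a finite group of symplectic birational transformations of an irreducible holomorphic symplectic (IHS) manifold of $OG10$ type acts on second cohomology through a subgroup of one of 375 tabulated groups. The completeness of their table rests on a computer search in the affine Conway group. We replace this search by a proof by hand: a relevant group which fixes no point of the Leech lattice must fix a deep hole of type $A_2^{12}$, and can then be read off inside $S_6\times S_3$. The final tabulation, which produces the 375 groups, is not redone and remains computer aided.
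\end{abstract}
\maketitle

\section{Introduction}

Since Kond\=o's proof \cite{Kon} of Mukai's theorem on $K3$ surfaces \cite{Muk}, finite symplectic group actions have been studied by moving their coinvariant lattices into a definite unimodular lattice of rank 24. In higher dimension one uses the Leech lattice $\bL$, whose coinvariant sublattices were listed by H\"ohn and Mason \cite{HM}; Laza and Zheng treat cubic fourfolds in this way \cite{LZ}. On an IHS manifold $X$ of $OG10$ type, symplectic automorphisms of finite order are trivial \cite{GGOV}, so one turns to the group $\Bir_s(X)$ of symplectic birational transformations. A marking $\eta\colon H^2(X,\bZ)\to\Lambda:=U^3\oplus E_8^2\oplus A_2$ gives a representation $\eta_*\colon\Bir_s(X)\to O(\Lambda)$. Marquand and Muller classified first the involutions \cite{MMa} and then all finite groups \cite{MMb}.

\begin{theorem*}[Marquand--Muller; Theorem \ref{thm:main}]
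If $(X,\eta)$ is a marked IHS manifold of $OG10$ type and $G\leq\Bir_s(X)$ is finite, then $\eta_*(G)$ is conjugate to a subgroup of one of the 375 saturated groups in the dataset of \cite{MMb}.
\end{theorem*}

The proof has three steps. The first turns the problem into one about $\Lambda$. The second determines the possible coinvariant lattices $C$ of the subgroup acting trivially on $\Lambda^\vee/\Lambda$; these are called \textbf{hearts}. The third tabulates the ways of gluing each heart into $\Lambda$, with or without an extension of degree two.

The difficulty in the second step is that a heart need not come from $\bL$. To find the others, Marquand and Muller run by computer through the H\"ohn--Mason lattices of rank at most 21, through the conjugacy classes of groups having each of them as coinvariant lattice, and through all lifts of those groups to affine isometries of $\bL$. This yields 101 further lattices, of which three are hearts. Zheng \cite{Zhe} has since shown without a computer that $C$ comes from $\bL$ when its rank and the length of its discriminant group add up to at most 24. For hearts this sum can be 25, so the search was still needed. We prove the following directly.

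\begin{theorem*}[Theorem \ref{thm:hearts}]
Up to sign, a heart is either a coinvariant sublattice of $\bL$ or one of three explicit lattices $E_{18}$, $E_{20}$, $E_{21}$.
\end{theorem*}

The proof uses no computer, no information on the subgroups of Conway's group, and no result of \cite{MMb}, \cite{HM} or \cite{Zhe}. The group of a heart acts affinely on $\bL$, and we show that the only obstruction to a fixed lattice point is a congruence modulo 3. When the obstruction is present, the group fixes a deep hole whose diagram consists of twelve triangles, and also a word of weight 6 in the ternary Golay code. This places it in a subgroup of index two of $S_6\times S_3$, where a count of orbits leaves three cases.

\begin{remark}\label{rem:scope}
This paper does not give a computer-free proof of the first theorem. That statement refers to a dataset, which is the output of the third step. We describe this finite enumeration in Section \ref{sec:main} and prove that it misses no group. That it was executed correctly, starting from the table of \cite{HM}, and that it returns 375 groups, we take from \cite{MMa,MMb}. We have neither repeated nor shortened that computation.
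\end{remark}

Several ideas are borrowed. Embedding coinvariant lattices in the Lorentzian lattice of rank 26 is due to Gaberdiel, Hohenegger and Volpato \cite{GHV}. Its use for $OG10$, the three exceptional lattices and most of our terminology come from \cite{MMb}. The choice of chamber in Lemma \ref{lem:mod3} is Zheng's \cite{Zhe}. Studying a fixed lattice through its classes in $\bL/2\bL$ goes back to Curtis \cite{Cur}; see also \cite{HM,FWZ}. The extension procedure of Section \ref{sec:main} is that of \cite{BHa,BHo,MMb}. We have not found the reduction to a single deep hole in the literature.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects classical facts and constructs the lattices $E_r$. Section \ref{sec:og10} passes from manifolds to groups of affine isometries of $\bL$. Hearts are determined in Section \ref{sec:hearts}, and the classification is deduced in Section \ref{sec:main}.

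\section{Preliminaries}\label{sec:prelim}

Sections \ref{sub:lattices} and \ref{sub:borcherds} state the results we quote on even lattices and on the Leech lattice. Section \ref{sub:hole} sets up coordinates at one deep hole.

\subsection{Lattices and isometries}\label{sub:lattices}
Lattices are even and nondegenerate, and $A_2$ and $E_8$ are negative definite. The \textbf{norm} of $x$ is $x^2=x.x$. We write $D_L=L^\vee/L$ for the discriminant form. An isometry is \textbf{stable} if it is trivial on $D_L$. For $G\leq O(L)$, we denote by $G^\#$ the subgroup of stable elements, by $L^G$ the invariant lattice, and by $L_G=(L^G)^\perp$ the coinvariant lattice. A \textbf{primitive extension} of $S\oplus T$ is an overlattice of finite index in which $S$ and $T$ are primitive.

\begin{enumerate}
\item[(Q1)] A unimodular primitive extension of $S\oplus T$ exists if and only if $D_T\cong D_S(-1)$. An isometry of $S$ extends to it by the identity on $T$ if and only if it is stable \cite[\S\S1.5--1.6]{Nik}.
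\item[(Q2)] If $T$ has signature $(s,t)$ with $t\geq4$, there is a lattice $K$ of signature $(s+4,t-4)$ with $D_K\cong D_T$, and $K\otimes\bZ_q\cong T\otimes\bZ_q$ for all primes $q$ \cite[Theorem 1.10.1, Corollary 1.9.3]{Nik}.
\item[(Q3)] If an indefinite lattice of rank at least 4 represents a nonzero integer over every $\bZ_q$, then it does so over $\bZ$. The solution can be taken arbitrarily close to given local solutions at finitely many primes \cite[Chapter 9, Theorem 1.5]{Cas}.
\end{enumerate}

\subsection{The Leech and Borcherds lattices}\label{sub:borcherds}
We take $\bL$ \textbf{positive definite}, so that its minimal norm is 4. The \textbf{Borcherds lattice} is
\[\bB=\{(v,m,k)\mid v\in\bL,\ m,k\in\bZ\},\qquad (v,m,k)^2=v^2-2mk.\]
It is the unique even unimodular lattice of signature $(25,1)$. Its \textbf{roots} are its vectors of norm 2. Put $e=(0,0,-1)$. The \textbf{height} of $x=(v,m,k)$ is $\hgt(x)=x.e=m$, and for $m\neq0$ its \textbf{centre} is $v/m$. Such a vector is determined by its height, norm and centre. Let $r_\lambda$ be the root of height 1 and centre $\lambda\in\bL$. If $z$ is isotropic with centre $p$, then
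\begin{equation}\label{eq:distance}
z.r_\lambda=\hgt(z)\left(1-\tfrac12|p-\lambda|^2\right).
\end{equation}
The group $\Co=\bL\rtimes O(\bL)$ of affine isometries of $\bL$ acts on $\bB$ by moving centres and preserving heights and norms. It is the stabiliser of $e$ in $O(\bB)$.

\begin{enumerate}
\item[(L1)] The shortest vectors in a nonzero class of $\bL/2\bL$ are a pair $\pm v$ of norm 4, a pair $\pm v$ of norm 6, or a \textbf{frame} of 24 mutually orthogonal pairs of norm 8 \cite[Chapter 12]{CS}.
\item[(L2)] The $r_\lambda$ are the simple roots of a chamber $\cD$ for the reflection group of $\bB$, and the stabiliser of $\cD$ is $\Co$ \cite[Chapter 27]{CS}.
\item[(L3)] Every point of $\bL_\bR$ is within distance $\sqrt2$ of $\bL$. A point $p$ at distance exactly $\sqrt2$ is a \textbf{deep hole}, and the lattice points nearest to it are its \textbf{vertices}. It is the centre of a primitive isotropic vector $z$ of positive height. The roots $r_\lambda$ of its vertices form the extended Dynkin diagram of the root system, of rank 24, of the Niemeier lattice $z^\perp/\bZ z$. On each component their sum with the usual multiplicities is $z$, so $\hgt(z)$ is the Coxeter number. Deep holes with the same diagram are $\Co$-equivalent. See \cite[Chapters 23--26]{CS} and \cite{Bor}.
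\end{enumerate}

Let $G\leq\Co$ be finite, with linear part $\overline G\leq O(\bL)$. We set
\[K(G)=\bB^G,\qquad M(G)=\bL^{\overline G},\qquad \cA(G)=\{p\in\bL_\bR\mid Gp=p\}.\]
A vector of nonzero height lies in $K(G)$ exactly when its centre lies in $\cA(G)$. So $\cA(G)$ determines $K(G)$ and $\bB_G$, and $\dim\cA(G)=\rk M(G)=\rk K(G)-2$. We view $M(G)$ inside $K(G)$ by $v\mapsto\tilde v=(v,0,0)$: indeed $g\mapsto g\tilde v-\tilde v$ is a homomorphism $G\to\bZ e$, hence zero. By averaging, $G$ fixes an interior point of $\cD$. Thus $\bB_G$ is positive definite and has no roots.

Let $n(G)$ be the positive generator of $\hgt(K(G))$. Then $n(G)=1$ if and only if $G$ fixes a point of $\bL$. Summing the $r_\lambda$ over an orbit shows that
\begin{equation}\label{eq:orbits}
n(G)\text{ divides the length of every $G$-orbit in }\bL.
\end{equation}

\subsection{The deep hole of type \texorpdfstring{$A_2^{12}$}{12A2}}\label{sub:hole}
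Let $p$ be a deep hole with $\hgt(z)=3$. Its diagram consists of twelve triangles, indexed by a set $\Omega$. Label the vertices by $\Omega\times\bF_3$, so that $\sum_j r_{i,j}=z$ for each $i\in\Omega$. For $x\in\bB$ put
\[x_{i,j}=x.r_{i,j},\qquad c(x)=\Big(\sum_j j\,x_{i,j}\Big)_{i\in\Omega}\in\bF_3^\Omega.\]
For $x\in z^\perp$, the word $c(x)$ is the glue word of $x$ in the Niemeier lattice. Hence $\cG=c(z^\perp)$ is the ternary Golay code. We use the following facts \cite[Chapters 10, 11 and 16]{CS}. The code is self-dual with nonzero weights 6, 9, 12. Its monomial group $\Aut(\cG)=2.M_{12}$ is transitive on the words of weight 6, whose supports are called hexads. The complement of a hexad is a hexad. The stabiliser of a hexad in $M_{12}$ is $S_6$, and its actions on the hexad and on the complement differ by an outer automorphism. Such an automorphism exchanges the cycle types $2$ and $2^3$, and also $3$ and $3^2$.

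Choose $y\in\bB$ with $y.z=1$. Triples of integers with a given sum, modulo $(2,-1,-1)$ and its permutations, are classified by $\sum_j jx_j\in\bF_3$. After adding roots $r_{i,j}$ to $y$ and relabelling, we may therefore assume that $(y_{i,0},y_{i,1},y_{i,2})=(1,0,0)$ for all $i$. Then $x\mapsto(x_{i,j})$ identifies $\bB/\bZ z$ with the set of integer arrays which have the same sum on every triangle and whose word lies in $\cG$. Comparing arrays gives $e\in3y-\sum_i r_{i,0}+\bZ z$. Consequently
\begin{equation}\label{eq:hole}
x^2=\frac13\sum_{i,j}x_{i,j}^2,\qquad \hgt(x)\equiv-\sum_i x_{i,0}\pmod 3\qquad\text{for }x\in z^\perp,
\end{equation}
where the first formula is the norm in the dual of the root lattice.

\begin{lemma}\label{lem:stabiliser}
The stabiliser of $p$ in $\Co$ is $\cG\rtimes\Aut(\cG)$, acting on the vertices so as to permute the graphs of the codewords. Its subgroup $\Aut(\cG)$ fixes $y$.
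\end{lemma}

\begin{proof}
A diagram automorphism $g$ acts on graphs of words by $u\mapsto\mu u+t$, with $\mu$ monomial. It extends uniquely to an isometry of $\bB_\bQ$ fixing $e$, and it fixes $y$ when $t=0$. It sends an array with triangle sum $k$ and word $c$ to one with word $\mu c+kt$. Hence it preserves $\bB+\bQ z$ exactly when $\mu\in\Aut(\cG)$ and $t\in\cG$. In that case $gy\in\bB$, because $(gy)^2$ is even. For $x\in\bB$ orthogonal to $z$ we then get $gx\in\bB$, because $gx.gy$ is an integer.
\end{proof}

Fix complementary hexads $I$ and $I'$. Exchanging the labels $1$ and $2$ in some triangles, we may assume that $\one_I,\one_{I'}\in\cG$. The only codewords supported in $I$ are the multiples of $\one_I$, so self-duality gives
\begin{equation}\label{eq:restriction}
\cG|_I=\Big\{u\in\bF_3^I\;\Big|\;\sum u_i=0\Big\},
\end{equation}
and likewise for $I'$. Let $\Gamma$ be the subgroup of the stabiliser of $p$ which preserves each of the three sets $I\times\{j\}$.

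\begin{lemma}\label{lem:gamma}
The action on $I'\times\bF_3$ identifies $\Gamma$ with
\[\{(\sigma,\tau)\in\Sym(I')\times\Sym(\bF_3)\mid\sgn\sigma=\sgn\tau\}.\]
The element $(\sigma,\tau)$ acts on $I$ by the image of $\sigma$ under an outer automorphism.
\end{lemma}

\begin{proof}
The map $u\mapsto\mu u+t$ lies in $\Gamma$ exactly when $\mu\one_I=\one_I$ and $t\in\bF_3\one_{I'}$. These $\mu$ form a copy of the hexad stabiliser $S_6$, and $\mu\one_{I'}=\chi(\mu)\one_{I'}$ for a character $\chi$. We need $\chi\neq1$. The module $\cG/\langle\one_I,\one_{I'}\rangle$ is isomorphic both to $\cG|_I/\langle\one_I\rangle$ and to $\cG|_{I'}/\langle\one_{I'}\rangle$. A transposition of $I'$ has type $2^3$ on $I$, so its $(-1)$-eigenspace on the former has dimension 3. If $\chi$ were trivial, its $(-1)$-eigenspace on the latter would have dimension 1.
\end{proof}

\begin{definition}\label{def:three}
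Choose a 3-subset $J\subset I'$ and a bijection $s\colon J\to\bF_3$. We define:
\begin{enumerate}
\item $\Gamma_{21}\cong\Sym(J)\times\Alt(I'\setminus J)$, the stabiliser in $\Gamma$ of the graph of $s$;
\item $\Gamma_{18}\cong\Alt(J)\times\Alt(I'\setminus J)$, its Sylow 3-subgroup;
\item $\Gamma_{20}$, of order 108, the stabiliser in $\Gamma$ of a 3-subset of $I$.
\end{enumerate}
As $\Alt(I')$ is 3-transitive on $I$ and on $I'$, these groups are well defined up to conjugacy in $\Gamma$. We put $E_r=\bB_{\Gamma_r}$.
\end{definition}

\section{From birational transformations to affine isometries}\label{sec:og10}

We recall the one geometric input, and then attach to each heart a finite subgroup of $\Co$.

\subsection{Symplectic groups of isometries}
A birational transformation of an IHS manifold is \textbf{symplectic} if it preserves the holomorphic 2-form. We call a finite group $H\leq O(\Lambda)$ \textbf{symplectic} if $\Lambda_H$ is negative definite and contains no vector $v$ with $v^2=-2$, nor one with $v^2=-6$ and $v.\Lambda=3\bZ$.

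\begin{proposition}[{\cite[Theorems 2.15 and 2.17]{GOV}, \cite[Proposition 3.1]{MO}}]\label{prop:torelli}
If $(X,\eta)$ is a marked IHS manifold of $OG10$ type and $G\leq\Bir_s(X)$ is finite, then $\eta_*(G)$ is symplectic.
\end{proposition}

The \textbf{saturation} of a symplectic group $H$ is the pointwise stabiliser of $\Lambda^H$ in $O(\Lambda)$. It is finite and has the same coinvariant lattice, so it is again symplectic. It fixes a positive 3-space pointwise, hence preserves orientation. We call $H$ \textbf{saturated} if it equals its saturation.

\subsection{Hearts and admissible groups}

\begin{definition}
A \textbf{heart} is a negative definite sublattice $C\subset\Lambda$ without vectors of norm $-2$ which is the coinvariant lattice of a finite stable group.

A finite group $G\leq\Co$ is \textbf{admissible} if $\dim\cA(G)\geq3$ and $A_2\otimes\bZ_q$ embeds in $K(G)\otimes\bZ_q$ for every prime $q$. It is \textbf{exceptional} if it is admissible and fixes no point of $\bL$.
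\end{definition}

Subgroups of admissible groups are admissible.

\begin{lemma}\label{lem:heart}
Let $C$ be a heart and $F=C^\perp\subset\Lambda$.
\begin{enumerate}
\item Restriction identifies the group of stable isometries of $\Lambda$ which are trivial on $F$ with $O^\#(C)$.
\item There is an admissible group $G$ with $\bB_G\cong C(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue $\Lambda(-1)$ and $A_2$ to a unimodular lattice $\Pi$ of signature $(21,5)$. The complement $T$ of $C(-1)$ in $\Pi$ contains $F(-1)\oplus A_2$ with finite index. By (Q1), both groups in (1) are the pointwise stabiliser of $T$ in $O(\Pi)$. In particular $G=O^\#(C)$ fixes no nonzero vector of $C$.

Let $r=\rk C\leq21$. By (Q2), there is a lattice $K$ of signature $(25-r,1)$ with the same discriminant form and completions as $T$. Gluing $C(-1)$ to $K$ gives $\bB$, on which $G$ acts with $\bB^G=K$. No root is orthogonal to $K$, so $K_\bR$ meets the interior of a chamber, which we may take to be $\cD$. Then $G\leq\Co$ by (L2), and $G$ is admissible.
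\end{proof}

\section{Isometry classes of hearts}\label{sec:hearts}

The goal of this section is the following.

\begin{theorem}\label{thm:hearts}
If $C$ is a heart, then $C(-1)$ is isometric to the coinvariant lattice of a subgroup of $O(\bL)$, or to one of $E_{18}$, $E_{20}$, $E_{21}$. The lattice $E_r$ has rank $r$.
\end{theorem}

Only exceptional groups need attention. Section \ref{sub:three} locates the obstruction to a fixed point at the prime 3. Section \ref{sub:fixedhole} produces a fixed deep hole, and Section \ref{sub:count} determines the action on its vertices. The proof is completed in Section \ref{sub:results}.

\subsection{The obstruction at 3}\label{sub:three}

\begin{lemma}\label{lem:mod3}
If $G$ is exceptional, there is a nonzero linear form $\varphi_G\colon K(G)\to\bF_3$ such that $x.x'\equiv\varphi_G(x)\varphi_G(x')\pmod3$ for all $x,x'\in K(G)$.
\end{lemma}

\begin{proof}
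Put $K=K(G)$. By admissibility, the norm on $K/3K$ takes the value $-2=1$. A quadratic form of rank at least 2 over $\bF_3$ takes both nonzero values. It thus suffices to show that the value 2 is not taken.

Suppose it is. Then $K\otimes\bZ_3$ represents 2. For $q\neq3$ the unimodular lattice $A_2\otimes\bZ_q$ represents 2, since $a^2-ab+b^2=-1$ has a smooth solution modulo $q$. For $q=2$ the representing vector is primitive, so it has odd product with some vector. By (Q3) there is a root $\rho\in K$ with $\rho.K=\bZ$.

A root of $\bB$ orthogonal to $K\cap\rho^\perp$ has the form $t\rho+u$ with $u\in\bB_G\otimes\bQ$. Pairing with $K$ shows that $t\in\bZ$. As $\bB_G$ is positive definite without roots, the root is $\pm\rho$. So a general point $x$ of $K_\bR\cap\rho^\perp$ in the cone containing $\cD$ lies on the mirror $\rho^\perp$ and on no other.

For small $\varepsilon>0$, the invariant point $x-\varepsilon\rho$ is therefore interior to a chamber $w\cD$ having $\rho^\perp$ as a wall, with $w$ in the reflection group. Now $G$ preserves both $\cD$ and $w\cD$, and the reflection group acts freely on chambers, so $G$ commutes with $w$. Hence $G$ fixes $w^{-1}\rho$, which is $\pm r_\lambda$ for some $\lambda$. Then $G$ fixes $\lambda$, a contradiction.
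\end{proof}

\begin{lemma}\label{lem:height}
If $G$ is exceptional, then so are its Sylow 3-subgroups, and $n(G)=3$.
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $q$-subgroup with $q\neq3$. Then $K(Q)\otimes\bZ_3$ is an orthogonal summand of $\bB\otimes\bZ_3$, hence unimodular, of rank at least 5. By Lemma \ref{lem:mod3}, $Q$ fixes a point of $\bL$. The $G$-orbit of this point has length prime to $q$. By \eqref{eq:orbits}, $n(G)$ is a power of 3. Since $n(G)\neq1$, the same orbit argument shows that a Sylow 3-subgroup fixes no point of $\bL$.

Suppose that $9\mid n(G)$. The distance to $\bL$ is an $M(G)$-periodic function on $\cA(G)$, so it attains a maximum at some point $p$. Let $V$ be the set of lattice points nearest to $p$. The orthogonal projection of $V$ to $\cA(G)$ lies in no affine hyperplane of $\cA(G)$, for otherwise we could move $p$ away from all of $V$ at once. The projection is constant on orbits and $\dim\cA(G)\geq3$. Hence $V$ has at least four orbits, and $|V|\geq36$.

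If $p$ were at distance less than $\sqrt2$ from $V$, the vectors $\lambda-p$ with $\lambda\in V$ would have pairwise negative products. At most 25 vectors of $\bR^{24}$ can do so. Thus $p$ is a deep hole. Its diagram has $|V|-24\geq12$ components, one of which must have rank at most 2. By (L3), the invariant vector $z$ with centre $p$ has height 2 or 3, a contradiction.
\end{proof}

\subsection{A fixed deep hole}\label{sub:fixedhole}

\begin{lemma}\label{lem:short}
Let $G$ be exceptional, with Sylow 3-subgroup $P$.
\begin{enumerate}
\item $M(G)$ contains a vector of norm 4.
\item If $M(G)$ contains no vector of norm 6, then $M(P)$ contains one, and $\rk M(P)\geq7$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\overline P$ preserves no frame. Otherwise, having odd order, it permutes 24 independent vectors of the frame, and these form a basis of $\bL[\frac12]$. For $p\in\cA(P)$ and $\bar g\in\overline P$ we have $\bar gp-p\in\bL$. So the coordinates of $p$ are constant modulo $\bZ[\frac12]$ along each orbit of basis vectors. Subtracting a $\overline P$-invariant real vector gives a point of $\cA(P)\cap\bL[\frac12]$. Then $n(P)$ is a power of 2, against Lemma \ref{lem:height}.

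Put $M=M(G)$. By (L1), each nonzero class of $M/2M\subset\bL/2\bL$ has a unique shortest pair $\pm v$, of norm 4 or 6. This pair is preserved by $\overline G$, so $v\in M(P)$.

Suppose that $v\notin M$. Then $\bar gv=-v$ for some $g\in G$, so $v\perp M$ and $g\tilde v\in-\tilde v+\bZ e$. Take $x\in K(G)$ with $x^2\equiv1\pmod 3$. Since $3\mid x.e$, we get $x.\tilde v=x.g\tilde v\equiv-x.\tilde v\pmod3$. Hence $\varphi_P(\tilde v)=0$, and $v^2=6$. So every such $v$ of norm 4 lies in $M$.

The quadratic form $\frac12u^2\bmod2$ on $M/2M$ has at least three variables, and so has a nontrivial zero. That class is represented by a vector of norm 4, which proves (1).

Assume that $M$ has no vector of norm 6. Two distinct vectors of norm 4 in $M$ with $\varphi_G=1$ have product $1$ or $-2$. Product 1 would give a difference of norm 6. The sum of $k$ such vectors therefore has norm $4k-2k(k-1)$, which forces $k\leq3$. As $M/2M$ has at least seven nonzero classes, four of them are represented by vectors $v_1,\dots,v_4\in M(P)$ of norm 6 orthogonal to $M$.

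For $i\neq j$, the product $v_i.v_j$ is even, because $v_j\in M+2\bL$. It is divisible by 3, because $\varphi_P(\tilde v_i)=0$. Its absolute value is less than 6, so it is zero. Thus $\rk M(P)\geq\rk M+4\geq7$.
\end{proof}

\begin{lemma}\label{lem:hole}
If $G$ is exceptional and $M(G)$ contains a vector $v$ of norm 6, then $G$ fixes a deep hole of type $A_2^{12}$.
\end{lemma}

\begin{proof}
Take $x\in K(G)$ of height 3. Adding a multiple of a vector of norm 4 from $M(G)$, we may assume $\varphi_G(x)=0$. Then $x$ and $x+\tilde v$ have norms divisible by 6. Adding multiples of $e$ makes them isotropic. So the points $p$ and $p'=p+v/3$ of $\cA(G)$, where $p$ is the centre of $x$, are centres of primitive isotropic vectors of height 3. It suffices to show that one of them is a deep hole.

The orbit of any $\lambda\in\bL$ consists of $m\geq3$ points with mutual squared distances at least 4. Its barycentre $b$ is the projection of $\lambda$ to $\cA(G)$. Summing squared distances over ordered pairs of the orbit gives $2m^2|\lambda-b|^2\geq4m(m-1)$, so $|\lambda-b|^2\geq\frac43$.

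If $p$ is not a deep hole, the integrality of \eqref{eq:distance} gives $\lambda\in\bL$ with $|\lambda-p|^2\leq\frac43$. Then equality holds, and $p$ is the barycentre of $G\lambda$. If $p'$ is not a deep hole either, we get a point $\lambda'$ in the same way, and $\lambda'\notin G\lambda$. The mean of $|g\lambda-\lambda'|^2$ over $g\in G$ is then
\[|\lambda-p|^2+|p-p'|^2+|p'-\lambda'|^2=\tfrac43+\tfrac23+\tfrac43<4,\]
which is impossible.
\end{proof}

\subsection{Exceptional groups}\label{sub:count}

\begin{proposition}\label{prop:exceptional}
Let $G$ be an exceptional group which fixes a deep hole of type $A_2^{12}$. After conjugation in $\Co$, we have $\cA(G)=\cA(\Gamma_r)$ for some $r\in\{18,20,21\}$. Moreover $\dim\cA(\Gamma_r)=24-r$ for each of these $r$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sub:hole}. Say that a triangle has \textbf{type} 2, 1 or 0 according as its stabiliser in $G$ acts on its vertices trivially, through a group of order two, or transitively. The triangles span twelve mutually orthogonal planes through $p$, so
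\begin{equation}\label{eq:dimension}
\dim\cA(G)\text{ is the sum of the types of the orbits of triangles.}
\end{equation}
This holds for any group fixing $p$. An orbit of triangles of positive type has the same length as some orbit of vertices. By \eqref{eq:orbits}, for our $G$ this length is divisible by 3.

\medskip\noindent\emph{Step 1: $G$ is conjugate to a subgroup of $\Gamma$.}
Take $x\in K(G)$ with $x^2\equiv1\pmod3$. Since $\varphi_G(z)=\varphi_G(e)=0$ and $e.z=3$, we may subtract a multiple of $e$ to get $x.z=0$. The array $(x_{i,j})$ is $G$-invariant and has sum zero on each triangle, so it vanishes on triangles of type 0. With $c=c(x)$ we have
\[x_{i,j}\equiv x_{i,0}-c_ij,\qquad \sum_jx_{i,j}^2\equiv2c_i^2\pmod3.\]
Grouping the first sum in \eqref{eq:hole} by orbits of triangles gives $1\equiv x^2\equiv2\cdot\frac{\wt(c)}3\pmod 3$. Hence $\wt(c)=6$.

Conjugating by $\Aut(\cG)$, assume $c=-\one_I$. Then $x_{i,j}\equiv j-t_i$ for $i\in I$, with $t\in\bF_3^I$. For $i\in I'$, the residue of $x_{i,j}$ is independent of $j$ and constant along orbits of triangles, so $\sum_{i\in I'}x_{i,0}\equiv0$. The second formula in \eqref{eq:hole} now gives $\sum t_i\equiv\hgt(x)\equiv0$. By \eqref{eq:restriction}, $t$ is the restriction of a codeword. Conjugating by a translation in $\cG$, we obtain $x_{i,j}\equiv j$ on $I$. Since $x$ is invariant, $G\leq\Gamma$.

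\medskip\noindent\emph{Step 2: all triangles of $I'$ have type 0.}
The triangles of $I$ have type 2. As $\dim\cA(G)\geq3$, they form two orbits, both of length 3. So we may assume $G\leq\Gamma_{20}$. By \eqref{eq:dimension} the fixed spaces of both groups have dimension 4, and they coincide.

\medskip\noindent\emph{Step 3: some orbit $J\subset I'$ has positive type.}
The orbit of a vertex fixed by the stabiliser of its triangle is the graph of a function $s\colon J\to\bF_3$. It satisfies $s\circ\sigma=\tau\circ s$ for all $(\sigma,\tau)\in G$. Let $P$ be a Sylow 3-subgroup of $G$. It is exceptional, which has two consequences.
\begin{enumerate}
\item[(a)] $P$ contains an element $g=(\sigma,\tau)$ with $\tau$ a 3-cycle. Otherwise $P\leq\Aut(\cG)$ would fix $y$, whereas $y.z=1$ and $\varphi_P(z)=0$.
\item[(b)] If $P=\langle g\rangle$, then $\sigma$ does not have cycle type $3^2$. Otherwise $g$ would act on $I$ as a 3-cycle, and $P$ would fix a vertex.
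\end{enumerate}
By (a), the three fibres of $s$ have equal size. If $|J|=6$, they are pairs. An element of $P$ with trivial second component preserves each pair, and so is trivial. Then $P=\langle g\rangle$ with $\sigma$ of cycle type $3^2$, against (b).

So $|J|=3$ and $s$ is bijective, and we may assume $G\leq\Gamma_{21}$ and $P\leq\Gamma_{18}$. If $P$ did not contain the factor $\Alt(J)$, it would be $\langle g\rangle$ with $\sigma$ nontrivial on both $J$ and $I'\setminus J$, again against (b). Every involution of $\Gamma_{21}$ lies in the factor $\Sym(J)$. Therefore
\[\Alt(J)\leq G\leq\Gamma_{18}\qquad\text{or}\qquad\Sym(J)\leq G\leq\Gamma_{21}.\]

On $I$, a 3-cycle of $J$ has cycle type $3^2$ and a transposition has cycle type $2^3$. So every group in the first range has two orbits on $I$, and every group in the second range has one. The set $J$ is a single orbit, of type 2 in the first range and of type 1 in the second. The triangles of $I'\setminus J$ are rotated by $\Alt(J)$ and have type 0. By \eqref{eq:dimension}, the fixed space has dimension $4+2=6$ throughout the first range and $2+1=3$ throughout the second. Hence $\cA(G)$ is $\cA(\Gamma_{18})$ or $\cA(\Gamma_{21})$.
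\end{proof}

\subsection{Results and comments}\label{sub:results}

\begin{proof}[Proof of Theorem \ref{thm:hearts}]
By Lemma \ref{lem:heart}, $C(-1)\cong\bB_G$ with $G$ admissible. If $G$ fixes a point of $\bL$, we take it as origin and get $\bB_G\cong\bL_{\overline G}$.

Otherwise $G$ is exceptional. Suppose that $M(G)$ has no vector of norm 6. By Lemmas \ref{lem:height}, \ref{lem:short} and \ref{lem:hole}, a Sylow 3-subgroup $P$ is exceptional, fixes a deep hole of type $A_2^{12}$, and has $\dim\cA(P)\geq7$. This contradicts Proposition \ref{prop:exceptional}. Hence Lemma \ref{lem:hole} and Proposition \ref{prop:exceptional} apply to $G$ itself, and $\bB_G\cong E_r$. Finally $\rk E_r=24-\dim\cA(\Gamma_r)=r$.
\end{proof}

\begin{remark}\label{rem:match}
The three Gram matrices in \cite[Appendix B]{MMb} have ranks 18, 20 and 21, and the dataset exhibits each of them as a heart. In each case the rank and the length of the discriminant group add up to 25, so none comes from a primitive sublattice of $\bL$. By Theorem \ref{thm:hearts}, they are Gram matrices of $E_{18}(-1)$, $E_{20}(-1)$ and $E_{21}(-1)$. This identification uses only the three examples, and not the completeness of the search which found them.
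\end{remark}

\section{From hearts to saturated groups}\label{sec:main}

We now deduce the theorem of Marquand and Muller.

\begin{theorem}\label{thm:main}
If $(X,\eta)$ is a marked IHS manifold of $OG10$ type and $G\leq\Bir_s(X)$ is finite, then $\eta_*(G)$ is conjugate to a subgroup of one of the 375 saturated groups in the dataset of \cite{MMb}.
\end{theorem}

We first say what the dataset consists of, and then show that it omits nothing.

\subsection{The dataset}
Let $\mathcal L$ be the list formed, with signs reversed, by the coinvariant sublattices of $\bL$ of rank at most 21, as given in \cite{HM}, and by $E_{18}$, $E_{20}$, $E_{21}$. By Remark \ref{rem:match}, this is the input of the following enumeration, carried out in \cite[Sections 4.4 and 5.2, Appendix D]{MMb} and, for $C=0$, in \cite{MMa}.
\begin{enumerate}
\item List, up to $O(\Lambda)$, the primitive sublattices $C\subset\Lambda$ isometric to a member of $\mathcal L$. Put $F=C^\perp$, and record $O^\#(C)$, extended by the identity on $F$.
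\item For each $F$, list up to conjugacy the $a\in O(F)$ with $a^2=1$ whose $(-1)$-eigenlattice is negative definite or zero.
\item For each $(C,F,a)$, list the primitive extensions $\Lambda'\cong\Lambda$ of $C\oplus F$ on which $a$ extends to a nonstable isometry, up to $O(C)$ and the centraliser of $a$ in $O(F)$. Choose one such isometry $h'$, and record $\langle O^\#(C),h'\rangle$.
\item Keep the recorded groups which are symplectic and saturated.
\end{enumerate}
The groups kept are the 375 groups of the statement. As explained in Remark \ref{rem:scope}, we quote this output.

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the saturation of $\eta_*(G)$. By Proposition \ref{prop:torelli} it passes the test in (4), so it suffices to show that a conjugate of $H$ is recorded.

The lattice $C=\Lambda_{H^\#}\subset\Lambda_H$ is a heart. By Theorem \ref{thm:hearts}, we may assume that it is listed in (1). Put $F=C^\perp$. By Lemma \ref{lem:heart}, the group $O^\#(C)$ consists of all stable isometries of $\Lambda$ which are trivial on $F$. It contains $H^\#$. It also fixes $\Lambda^H\subset F$ pointwise, and so lies in the saturated group $H$. Hence $H^\#=O^\#(C)$. If $H$ is stable, it is recorded in (1).

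Otherwise $H=\langle H^\#,h\rangle$ with $h$ nonstable and $h^2\in H^\#$, because $O(D_\Lambda)=\{\pm1\}$. As $h$ normalises $H^\#$, it preserves $F$. Its restriction $a$ satisfies $a^2=1$, and the $(-1)$-eigenlattice of $a$ lies in $\Lambda_H$. Isometries of $C$ and of $F$ normalise $O^\#(C)$. After transport by such isometries, we may thus assume that $a$ is listed in (2) and that $C\oplus F\subset\Lambda$ is listed in (3). If $h'$ is the isometry chosen there, then $h^{-1}h'$ is stable and trivial on $F$, so it lies in $O^\#(C)$. The group recorded in (3) is therefore $H$.
\end{proof}

\end{document}
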